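# Exact weak-coupling limit of the condensation transition of Bose gases with Rashba spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the weak-coupling thermodynamics of three-dimensional bosons with isotropic Rashba spin-orbit coupling across the condensation transition. Matching upper and lower bounds on the grand potential of the full quantum Hamiltonian give the Ginzburg-Landau free energy to all orders in the condensate density, with no assumption about the form of the ordered state. The limiting equation of state has exactly one transition, and it is first order. In units of $m\kappa T/2\pi$ the total density jumps by $0.676$ and the condensate density by $2.14$, almost seven times the previous estimate. We also obtain the exact constants in the logarithmic formula for the transition temperature.

---

Synthetic spin-orbit coupling [1] makes it possible to reshape the dispersion of ultracold atoms. For isotropic Rashba coupling of strength $\kappa$, the single-particle energy is lowest on a ring in momentum space. The low-energy density of states is then constant, and the ideal gas does not condense at any temperature $T>0$ [2]. A repulsion $g$ favors a plane-wave or striped condensate [3–5]. The transition is thus created by the interaction, and there is no ideal-gas transition about which to expand.

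Ozawa and Baym [6] studied this transition in the Bogoliubov-Hartree-Fock approximation. They assumed a plane-wave condensate, evaluated the thermal self-energies in the normal state, and expanded the free energy to third order in the condensate density $n_0$. They found a first order transition with

$$
T_c\approx\frac{2\pi n/m\kappa}{|\ln 2m\kappa g|+3.4},\qquad n_0\approx0.32\,\frac{m\kappa T_c}{2\pi},\tag{1}
$$

and left open both the self-consistent solution and the effect of correlations beyond their approximation. Other approaches give other pictures. A renormalization group argument for the dilute limit points to pair condensation [7], and a Popov calculation has $n_0$ vanishing at $T_c$ [8]. A model with mean-field interactions has no finite-momentum condensate at $T>0$ [9]. Classical-field simulations have treated two dimensions [10]. We know of no treatment of the three-dimensional transition with controlled errors.

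Here we solve the problem in the limit $g\to0$, taken after the thermodynamic limit. The mechanism is that of Brazovskii's theory of weak crystallization [11]. In an ordinary Bose gas, a first order Hartree-Fock transition is an artifact of neglecting critical fluctuations [12]. A condensate jump has been proved for the Huang-Yang-Luttinger model [13], but that model discards all interactions that are not diagonal in the occupation numbers. We keep these interactions, and prove that on a ring they cannot change the grand potential at the order that decides the transition.

The result has two limitations. At small nonzero $g$, it confines the density jump to a window of chemical potential whose width vanishes as a power of $g$ relative to the natural scale. It does not exclude rounding or further structure inside that window. Also, by the condensate we mean the particles with kinetic energy much below the interaction energy. We do not prove macroscopic occupation of a single mode.

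***Hamiltonian.*** We take the model of Ref. [6] in a periodic cube of volume $V$, with $\hbar=k_B=1$:

$$
\mathcal H=\sum_{\mathbf p}\psi_{\mathbf p}^\dagger\Big[\frac{p^2+\kappa^2}{2m}+\frac\kappa m(\sigma_xp_x+\sigma_yp_y)\Big]\psi_{\mathbf p}+\frac g2\int d^3r:(\psi^\dagger\psi)^2:\;.\tag{2}
$$

The field $\psi$ has two components. A constant coupling needs a cutoff, so we keep the momenta $|\mathbf p|\le p_c$, for any fixed $p_c>2\kappa$. Let $v$ be the number of these momenta per unit volume. The interaction is at least $\frac g2(\mathcal N^2/V-v\mathcal N)$, so the Gibbs state exists for every chemical potential $\mu$. We write $\omega$ for the grand potential per volume and $n$ for the density.

The two bands are $\epsilon_\pm=\{(p_\perp\pm\kappa)^2+p_z^2\}/2m$. Below $\epsilon_\kappa=\kappa^2/2m$ the density of states is exactly $\mathcal D(\epsilon)=m\kappa/2\pi$, spread uniformly over the azimuth $\theta$. We denote azimuthal averages by $\langle\cdot\rangle_\theta$.

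***Normal state.*** Define

$$
n_T=\frac{m\kappa T}{2\pi},\qquad L=\ln\frac{T}{gn_T}+b,\qquad b=\int_{\epsilon_\kappa}^\infty\frac{d\epsilon}{T}\,\frac{\mathcal D(\epsilon)/\mathcal D(0)-1}{e^{\epsilon/T}-1}.\tag{3}
$$

The cutoff will enter the location of the transition only through $b$, which is exponentially small for $T\ll\epsilon_\kappa$. An ideal gas with gap $gn_T\Delta$ has

$$
n=n_T(L-\ln\Delta)+O(g),\qquad \omega=\omega_0+gn_T^2\{L\Delta+\ell(\Delta)\}+O(g^2),\tag{4}
$$

where $\ell(\Delta)=\Delta-\Delta\ln\Delta$ and $\omega_0$ is the value at zero gap. For a gap that depends on $\theta$, Eq. (4) holds angle by angle.

The Hartree-Fock gap of the normal gas is $\frac32gn-\mu$. We therefore write

$$
\mu=gn_T\big(\tfrac32L+\nu\big)\tag{5}
$$

and keep $\nu$ of order one. The normal gap $\Delta=A_n$ is then the unique root of

$$
\nu=-A_n-\tfrac32\ln A_n.\tag{6}
$$

***Ginzburg-Landau free energy.*** For a condensate density $n_0=n_Tx$ and a gap $\Delta(\theta)=A+B\cos\theta$, define

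$$
\mathcal G(x,A,B)=\langle\ell(\Delta)\rangle_\theta+\tfrac12x^2-\nu x-\tfrac13\big(A+\nu-\tfrac32x\big)^2-\big(B-\tfrac12x\big)^2,\tag{7}
$$

$$
\mathcal F(x)=\max_{|B|\le A}\mathcal G(x,A,B),\qquad w(\nu)=\min_{x\ge0}\mathcal F(x).\tag{8}
$$

**Theorem.** *Fix $m,\kappa,T,p_c$ and $0<\alpha<1/125$, and let $\nu$ range over a bounded interval. The following hold as $g\to0$, for both the upper and the lower limit as $V\to\infty$.*

*(i) The grand potential of (2) is*

$$
\omega=\omega_0+gn_T^2\big\{-\tfrac34L^2-\nu L+w(\nu)+O(g^\alpha)\big\}.\tag{9}
$$

*(ii) The function $w$ is smooth except at one point $\nu_c$, where its slope jumps. For $\nu\ne\nu_c$ the optimizer $(x,A,B)$ of (8) is unique, with $x=0$ below $\nu_c$ and $x>0$ above. For $|\nu-\nu_c|\ge g^{\alpha/2}$,*

$$
n=n_T\big\{L+\tfrac23(\nu+A)+O(g^{\alpha/2})\big\}.\tag{10}
$$

*(iii) Let $n_{\mathbf p}$ be the mean occupations of the lower band. For fixed $\nu\neq\nu_c$ and every Lipschitz function $u$ of compact support on $[0,\infty)$,*

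$$
\frac1{n_TV}\sum_{\mathbf p}u\Big(\frac{\epsilon_-(\mathbf p)}{gn_T}\Big)n_{\mathbf p}\;\longrightarrow\;x\,u(0)+\int_0^\infty\frac{u(e)\,de}{\sqrt{(e+A)^2-B^2}}.\tag{11}
$$

Part (iii) identifies $n_Tx$ as the weight of a delta function at zero energy in the exact Gibbs state. We have not tried to optimize $\alpha$. In the proof we choose units of energy and length with $T=n_T=1$, and $c$ denotes positive constants independent of $g$ and $V$.

We first solve (8). Since $\mathcal G$ is strictly concave in $(A,B)$ and $\ell\le1$, the maximizer is unique and continuous in $x$. Comparison with $A=B=0$ gives $A\le c(1+x)$. The envelope theorem gives

$$
\mathcal F'(x)=A+B-x,\qquad \partial_\nu\mathcal F=-\tfrac23(\nu+A).\tag{12}
$$

The choice $A=3x/2$, $B=x/2$ shows that $\mathcal F\to\infty$ as $x\to\infty$. At $x=0$ the maximizer is $(A_n,0)$, so

$$
\mathcal F'(0)=A_n>0,\qquad w_n\equiv\mathcal F(0)=A_n+\tfrac13A_n^2-\tfrac13\nu^2.\tag{13}
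$$

To find the stationary points with $x>0$, write $\Delta=R|1+se^{i\theta}|^2$ with $|s|\le1$. Then $A=R(1+s^2)$, $B=2Rs$, and

$$
\langle\ln\Delta\rangle_\theta=\ln R,\qquad\langle\cos\theta\,\ln\Delta\rangle_\theta=s.\tag{14}
$$

The condition $A+B=x$ excludes $B=-A$. It also excludes $B=A$, since there $\partial_B\mathcal G=-1$ and lowering $B$ would raise $\mathcal G$. The maximum is therefore interior, and

$$
x-\ln R=\tfrac23(A+\nu),\qquad x-s=2B.\tag{15}
$$

Together with $A+B=x$, these equations give all the stationary points in terms of $0<s<1$:

$$
R=\frac s{(1-s)^2},\qquad x=R(1+s)^2,\qquad \nu=x-\frac s2-\frac32\ln R.\tag{16}
$$

At these points $\mathcal F$ equals

$$
w_c=A-\tfrac23A^2+\tfrac12s^2-\tfrac13\nu^2.\tag{17}
$$

Along (16), $x$ increases with $s$, and $\nu\to\infty$ at both ends. Furthermore,

$$
\frac{d\nu}{ds}=\frac{16s^2+4s-3-s^4}{2s(1-s)^3}.
$$

The numerator is increasing on $(0,1)$, so $\nu(s)$ has a single minimum $\nu_0$, at some $s_0$. For $\nu\le\nu_0$, $\mathcal F$ is increasing. For $\nu>\nu_0$ it has two stationary points, and the first lies above $\mathcal F(0)$ because $\mathcal F'(0)>0$. Thus $w=\min(w_n,w_c)$, with $w_c$ taken on the branch $s>s_0$.

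Equating (6) and (16) gives

$$
\tfrac32\ln(R/A_n)=A_n+x-\tfrac12s.\tag{18}
$$

The right side is positive, so $A>R>A_n$. By (12), $w_c-w_n$ is strictly decreasing in $\nu$. It is positive at $\nu_0$ and tends to $-\infty$ as $s\to1$. Hence it has exactly one zero $\nu_c$, where the slopes of the two branches differ. This proves the statements about $w$ and its optimizer in (ii).

***Upper bound.*** Both bounds lead to the quadratic form

$$
\mathcal E=\tfrac12x^2+\tfrac32xy+\tfrac34y^2-\nu(x+y)+\tfrac12M\cdot M'+\tfrac14|M'|^2.\tag{19}
$$

Here $L+y$ is the thermal density, and $M$ and $M'$ are the polarizations of the condensate and the thermal cloud. For any $A$ and $N$, completing squares gives

$$
\begin{aligned}
\mathcal E-Ay-N\cdot M'={}&\tfrac12x^2-\nu x-\tfrac13\big(A+\nu-\tfrac32x\big)^2-\big|N-\tfrac12M\big|^2\\
&+\tfrac34\big\{x+y-\tfrac23(A+\nu)\big\}^2+\tfrac14|M+M'-2N|^2.
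\end{aligned}\tag{20}
$$

Take an optimizer of (8). As a trial state, use the ideal gas with energies $\epsilon_\pm+g\Delta(\theta)$, displaced by a lower-band plane wave of density $x$ at the allowed momentum nearest $(\kappa,0,0)$. By (4) and (14), the cloud has $y=-\ln R$, and its spin density along the condensate spin is $M'=-s$, up to $O(g)$. The condensate has $M=x$.

The kinetic energy minus the entropy, per volume, is $\omega_0+g\{\langle\ell(\Delta)\rangle_\theta-Ay-BM'\}$. By Wick's theorem, the interaction energy per volume minus $\mu n$ is $g\{-\frac34L^2-\nu L+\mathcal E\}$. Both expressions hold up to $O(g^2L)$. We now apply (20) with $N=B$. Its second line vanishes by (15), which also holds at $x=0$. The trial state therefore gives the right side of (9).

***Reduction to a classical field.*** The lower bound must allow for arbitrary correlations, pairing, and spatial inhomogeneity. As in Seiringer's work on the dilute Bose gas [14], we control the state through its entropy relative to an ideal gas. We write $O^*(a)$ for a quantity whose magnitude, as $V\to\infty$, is at most $c_\delta g^{-\delta}a$ for every $\delta>0$. Powers of $L$ are thus $O^*(1)$.

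Let $\Gamma$ be the Gibbs state, and let $\Gamma_0$ be the ideal gas at chemical potential $-g^2$. Let $Q$ and $Q_0$ be their Husimi distributions, that is, the distributions of the classical field $\phi$ obtained in a coherent-state measurement. The measure $Q_0$ is Gaussian, with variance $\gamma=(1-e^{-\epsilon-g^2})^{-1}$ in a mode of energy $\epsilon$. A measurement cannot increase relative entropy, so $S\equiv S(Q\|Q_0)\le S(\Gamma\|\Gamma_0)$ [15].

An overline will denote the expectation combined with the spatial average, and $\|F\|_k=(\overline{|F|^k})^{1/k}$. Moments of $Q$ are antinormally ordered expectations. Reordering the interaction gives

$$
\omega\ge\omega_0+\frac SV+\frac g2\,\overline{|\phi|^4-6v|\phi|^2+6v^2}-(\mu+g^2)\big(\overline{|\phi|^2}-2v\big)-O^*(g^2).\tag{21}
$$

Using $\Gamma_0$ as a trial state gives $\omega\le\omega_0+O(gL^2)$. Since $S\ge0$ and $\|\phi\|_2\le\|\phi\|_4$, Eq. (21) implies

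$$
\|\phi\|_4=O^*(1),\qquad S/V=O^*(g).\tag{22}
$$

We next isolate the modes near the ring. Set

$$
\tau=g^{1/125},\qquad J=\lceil\tau^{-4}\rceil,\qquad\eta=\pi/J,\qquad E=g^{3/4}.
$$

Cut the tube $\epsilon_-\le E$ into $2J$ sectors of angle $\eta$, and trim an angle $\eta^3$ from each edge. By averaging over the orientation of the cuts, we can choose it so that the trimmed modes carry at most a fraction $2\eta^2$ of $\|\phi\|_2^2$.

Label $J$ consecutive sectors by $j$, with central angles $\theta_j$. Let $\mathcal A_j$ be the union of those cubes of a fixed grid of spacing $g$ that meet the $j$th trimmed sector. The $2J$ sets $\pm\mathcal A_j$ lie within $O(g^{3/8})$ of the ring and are separated from one another by at least $c\eta^3$.

If $\mathbf p$ has azimuth $\theta$, the lower-band spinors at $\pm\mathbf p$ are $|\pm,\theta\rangle=(e^{-i\theta/2},\mp e^{i\theta/2})/\sqrt2$. Let $z_j^\pm(\mathbf r)$ be the scalar field formed from the lower-band amplitudes of $\phi$ in $\pm\mathcal A_j$, and put

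$$
z_j=(z_j^+,z_j^{-*}),\qquad f_j=z_j^+|+,\theta_j\rangle+z_j^-|-,\theta_j\rangle,\qquad f=\sum_jf_j.
$$

Both components of the Nambu spinor $z_j$ have momenta in $\mathcal A_j$. We write $z$ for the collection of all the $z_j$.

For the remaining modes we use Talagrand's inequality [16]. It states that a random vector $\phi$ can be coupled to a circular complex Gaussian $\zeta$ of covariance $\gamma$ so that $\mathbb E\,(\phi-\zeta)^\dagger\gamma^{-1}(\phi-\zeta)$ is at most the entropy of the law of $\phi$ relative to that of $\zeta$. We apply it to the remaining modes, conditionally on $z$. By the chain rule, the mean conditional relative entropy is at most $S$. We obtain a field $\zeta$ that is independent of $z$ and has the $Q_0$ distribution on the remaining modes, with

$$
\phi=f+\zeta+d,\qquad\|d\|_2=O^*(\eta).\tag{23}
$$

There are three contributions to $d$. Remaining modes with $\epsilon>E$ contribute $O^*(\sqrt{g/E})$, by (22). The trimmed parts of $\phi$ and of $\zeta$ are each $O^*(\eta)$. Freezing the spinors at $\theta_j$ costs $O(\eta)\|\phi\|_2$.

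The modes of $\zeta$ are symmetric under $\mathbf p\to-\mathbf p$, so $\zeta(\mathbf r)$ is unpolarized. Write $\overline{|\zeta|^2}=2v+n_>$. The ideal-gas integrals and Wick's theorem give

$$
n_>=L-\ln(E/g)+O^*(\tau),\tag{24}
$$

$$
\overline{|f+\zeta|^4-6v|f+\zeta|^2+6v^2}=\overline{|f|^4}+3n_>\overline{|f|^2}+\tfrac32n_>^2.\tag{25}
$$

***Separating the condensate.*** To identify a condensate without breaking a symmetry, we condition on a noisy observation of the field. This device comes from stochastic localization [17]. Let $z'$ be independent of everything above and distributed as $z$ is under $Q_0$. Define

$$
Y=z+\tau^{-1/2}z',\qquad Z_j=\mathbb E[z_j|Y],\qquad\chi_j=z_j-Z_j,\qquad\Phi=\mathbb E[f|Y].
$$

Since $z-\mathbb E[z|Y]=-\tau^{-1/2}(z'-\mathbb E[z'|Y])$, every moment of the fluctuation is bounded by a Gaussian moment, whatever the state $\Gamma$ is. With $\xi=f-\Phi+\zeta$, we have for every finite $k$

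$$
\|\chi_j\|_k^2=O^*(\eta/\tau),\qquad\|\xi\|_k^2=O^*(1/\tau),\qquad\mathbb E[\xi|Y]=0.\tag{26}
$$

For the conditional means we have

$$
\sum_j\|Z_j\|_2^2=O^*(1),\qquad\|Z_j\|_4=O^*(g^{-3}).\tag{27}
$$

The second bound holds because $\mathcal A_j$ consists of $O(g^{-3})$ cubes. The Fourier projection onto a cube is bounded on $L^4$ by M. Riesz's theorem, and so is the smooth band projection, uniformly in $V$.

This crude bound suffices because of Hölder's inequality in the form $\|FG\|_1\le\|F\|_1^{1-\delta}\|F\|_2^\delta\|G\|_{2/\delta}$. If $\|F\|_2$ is at most a fixed power of $1/g$, and $\|G\|_k=O^*(a)$ for every finite $k$, it gives

$$
\|FG\|_1=O^*(a)\,(\|F\|_1+g).\tag{28}
$$

Rare large values of $\Phi$ must be cut off before $d$ can be dropped from the interaction. Let $I$ be the indicator of $|\Phi(\mathbf r)|\le1/\tau$. We have $\Phi=\mathbb E[\phi|Y]-\mathbb E[d|Y]$, and at each point one of the two terms has modulus at least $|\Phi|/2$. Hence

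$$
\overline{(1-I)|\Phi|^2}\le16\tau^2\|\phi\|_4^4+4\|d\|_2^2=O^*(\tau^2).\tag{29}
$$

By convexity, $|\phi|^4\ge I|\Phi+\xi|^4-4I|\Phi+\xi|^3|d|$. The last term has mean $O^*(\tau^{-3}\eta)=O^*(\tau)$.

Now write $|\Phi+\xi|^4=|\Phi|^4+4|\Phi|^2\,\mathrm{Re}\,\Phi^\dagger\xi+W$, where $|W|\le c(|\Phi|^2|\xi|^2+|\xi|^4)$. The term linear in $\xi$ has mean zero, with or without the factor $I$. Where $I=0$ we have $|W|\le c|\Phi|^2(|\xi|^2+\tau^2|\xi|^4)$, so $\overline{(1-I)|W|}=O^*(\tau)$ by (26)–(29). Therefore

$$
\overline{|\phi|^4}\ge\overline{I|\Phi|^4}+\overline{|f+\zeta|^4}-\overline{|\Phi|^4}-O^*(\tau).\tag{30}
$$

***Scattering on the ring.*** Momentum conservation on a circle allows only forward, exchange, and Cooper scattering. This fact is familiar from Fermi liquids and from harmonic analysis [18], and it was applied to Rashba bosons in Ref. [7]. We need a quantitative form of it.

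Suppose that four momenta in the sets $\pm\mathcal A_j$ sum to zero, and let the unit complex numbers $\lambda_i$ give their azimuths. Then $\sum_i\lambda_i=O(g^{3/8})$, and

$$
(\lambda_1+\lambda_2)(\lambda_1+\lambda_3)(\lambda_1+\lambda_4)=\lambda_1^2\sum_i\lambda_i+\lambda_1\lambda_2\lambda_3\lambda_4\sum_i\lambda_i^*.
$$

One factor on the left is therefore $O(g^{1/8})$, and the momenta form two pairs, each of total momentum $O(g^{1/8})$. Since $g^{1/8}\ll\eta^3$, each pair has one member in some $\mathcal A_j$ and the other in $-\mathcal A_j$.

Apart from $\sum_j|f_j|^4$, the only terms that survive in $\int|f|^4$ are thus $\sum_{j\ne k}\{|f_j|^2|f_k|^2+|f_j^\dagger f_k|^2+(f_j^\dagger f_k)^2\}$. Within these, only the bilinears $|z_j^\pm|^2$, $z_j^+z_j^-$ and their conjugates contribute. The spinor overlaps are $\cos\frac12(\theta_j-\theta_k)$ for equal signs and $i\sin\frac12(\theta_j-\theta_k)$ for opposite signs. Inserting them yields the exact identity

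$$
\int|f|^4=\sum_j\int|z_j|^4+\sum_{j\ne k}\int X_j(z_j)\cdot X_k(z_k),\tag{31}
$$

where

$$
X_j(z)=\Big(\sqrt{\tfrac32}\,z^\dagger z,\ \sqrt{\tfrac12}\,\hat{\mathbf e}_j\otimes z^\dagger\boldsymbol\sigma z\Big),\qquad\hat{\mathbf e}_j=(\cos\theta_j,\sin\theta_j).
$$

The second entry of $X_j$ is a real $2\times3$ matrix, with the Euclidean scalar product. Its $\sigma_z$ column is the spin polarization, and its other two columns are pair amplitudes. Equation (31) also holds with $\Phi$ and $Z_j$ in place of $f$ and $z_j$.

Put $P_j=X_j(Z_j)$, $D_j=X_j(z_j)-P_j$, and $G_j=\mathbb E[D_j|Y]=\mathbb E[X_j(\chi_j)|Y]$. Jensen's inequality gives $\|z_j\|_4\ge\|Z_j\|_4$, so

$$
\overline{|f|^4}-\overline{|\Phi|^4}\ge\sum_{j\ne k}\overline{2P_j\cdot G_k+D_j\cdot D_k}.\tag{32}
$$

Let $\mathsf K$ be convolution with a fixed even, nonnegative Schwartz function of unit integral and compact Fourier support, rescaled so that this support lies in $|\mathbf q|\le g^{1/10}$. Note that $g^{1/8}\ll g^{1/10}\ll\eta^3$.

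For $j\ne k$, only wave vectors $|\mathbf q|\le cg^{1/8}$ contribute to $\overline{P_j\cdot G_k}$. By Taylor expansion and scaling, the multiplier of $1-\mathsf K^2$, smoothly cut off at this scale, has a kernel of $L^1$ norm $O(g^{1/20})$. By (26)–(28), replacing $P_j\cdot G_k$ with $\mathsf KP_j\cdot\mathsf KG_k$ in (32) therefore costs $O^*(g^{1/20}/\tau)$ in total.

The same bounds let us restore the terms $j=k$:

$$
\sum_j\Big\{\overline{|\mathsf KP_j|\,|\mathsf KG_j|}+\|D_j\|_2^2\Big\}=O^*(\eta/\tau)+J\,O^*(\eta^2/\tau^2)=O^*(\tau^2).\tag{33}
$$

Here we used $|D_j|\le c(|Z_j||\chi_j|+|\chi_j|^2)$. This estimate is what distinguishes the ring from an ordinary Bose gas. The fluctuations are shared among many sectors, and the interaction of a sector with itself is negligible.

Define local densities and polarizations by

$$
\sum_j\mathsf KP_j=\Big(\sqrt{\tfrac32}\,\rho_0,\sqrt{\tfrac12}\,M_0\Big),\qquad\sum_j\mathsf KG_j=\Big(\sqrt{\tfrac32}\,\rho,\sqrt{\tfrac12}\,M'\Big).
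$$

Jensen's inequality gives $\|\sum_jD_j\|_2\ge\|\sum_j\mathsf KG_j\|_2$, and (32) becomes

$$
\overline{|f|^4}-\overline{|\Phi|^4}\ge\overline{3\rho_0\rho+\tfrac32\rho^2+M_0\cdot M'+\tfrac12|M'|^2}-O^*(\tau).\tag{34}
$$

The separation of the sectors implies $\rho_0=\mathsf K|\Phi|^2$. We now define the random fields

$$
x=\mathsf K(I|\Phi|^2),\qquad M=(x/\rho_0)M_0,\qquad y=\rho-\ln(E/g),
$$

with $M=0$ where $\rho_0=0$. Then $0\le x\le\min(\rho_0,\tau^{-2})$ and $\overline{I|\Phi|^4}\ge\overline{x^2}$. Also $|M_0-M|\le\rho_0-x$ and $|M'|\le\rho$. By (26), (28) and (29), replacing $(\rho_0,M_0)$ with $(x,M)$ in (34) costs $O^*(\tau)$.

We insert (23)–(25), (30) and (34) into (21), using $\overline{|f|^2}=\overline{\rho_0+\rho}$. The result is

$$
\frac{\omega-\omega_0}g\ge-\tfrac34L^2-\nu L+\frac S{gV}+\overline{\mathcal E}-O^*(\tau),\tag{35}
$$

where $\mathcal E$ is the form (19), evaluated on the local fields.

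Because the kernel of $\mathsf K$ is nonnegative and $|Z_j^\dagger\boldsymbol\sigma Z_j|=Z_j^\dagger Z_j$, we have at every point

$$
M\in\text{convex hull of }\{x\,\hat{\mathbf e}\otimes\hat{\mathbf n}\},\tag{36}
$$

where $\hat{\mathbf e}\in\mathbb R^2$ and $\hat{\mathbf n}\in\mathbb R^3$ range over unit vectors. A vector $\hat{\mathbf n}$ at a pole describes a plane wave, and one on the equator describes stripes. Condensates with several directions correspond to mixtures.

***Entropy.*** It remains to bound $S$ in terms of the same local fields. Under $Q_0$, the law of $z$ given $Y$ is Gaussian, with inverse variances

$$
\Lambda_{\mathbf p}=(1+\tau)/\gamma_{\mathbf p}\le(1+\tau)(\epsilon_-+g^2).
$$

By the chain rule, $S$ is at least the mean relative entropy of the two conditional laws of $z$ given $Y$. Centering both laws can only lower this quantity.

At each point, let $(A,B)$ be the maximizer in (8) for the local value of $x$. Set $N=BM/x$, with $N=0$ where $x=0$, and define the $2\times2$ potentials

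$$
U_j=A+\hat{\mathbf e}_j\cdot N\boldsymbol\sigma.
$$

They depend only on $Y$ and $\mathbf r$, and they are nonnegative because $|N|\le|B|\le A$. At fixed $Y$, we apply the Gibbs variational principle to the quadratic form $g\sum_j\int\chi_j^\dagger(\mathsf KU_j)\chi_j$. This gives

$$
\frac SV+g\,\overline{A\rho+N\cdot M'}\ge\frac1V\,\mathbb E\sum_j\mathrm{Tr}_j\big\{\ln(\Lambda+g\mathsf KU_j)-\ln\Lambda\big\}.\tag{37}
$$

In $\mathrm{Tr}_j$, the operators are first compressed to spinors with momenta in $\mathcal A_j$.

We use the Golden-Thompson inequality $\mathrm{Tr}\,e^{F+G}\le\mathrm{Tr}\,e^Fe^G$ [19], sending $\Lambda$ to $+\infty$ outside $\mathcal A_j$. For any bounded potential $U\ge0$ it gives

$$
\mathrm{Tr}_j\,e^{-t(\Lambda+U)}\le\sum_{\mathbf p\in\mathcal A_j}e^{-t\Lambda_{\mathbf p}}\int\frac{d^3r}V\,\mathrm{tr}\,e^{-tU(\mathbf r)}.
$$

We integrate this using $\ln(a'/a)=\int_0^\infty(e^{-ta}-e^{-ta'})\,dt/t$, and then remove $\mathsf K$ by the concavity of $\mathrm{tr}\ln$. The right side of (37) is thus at least

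$$
\sum_j\frac1V\sum_{\mathbf p\in\mathcal A_j}\overline{\mathrm{tr}\ln(1+gU_j/\Lambda_{\mathbf p})}.
$$

Each eigenvalue $\Delta$ of $U_j$ lies in $[0,c\tau^{-2}]$. Uniformly on this range, as $V\to\infty$, its contribution is at least

$$
\frac{1-2\eta^2}{2J(1+\tau)}\int_0^E d\epsilon\,\ln\Big(1+\frac{g\Delta}{\epsilon+g^2}\Big)\ge\frac g{2J}\Big\{\Delta\ln\frac Eg+\ell(\Delta)-(1+\Delta)\,O^*(\tau)\Big\}.\tag{38}
$$

We have $\mathrm{tr}\,U_j=2A$ and $\overline A=O^*(1)$. The sum $\frac1{2J}\sum_j\mathrm{tr}\,\ell(U_j)$ differs from the corresponding angular integral by $(1+A)\,O^*(\eta)$.

That integral is a concave function of $N$. For every $N=B\,\hat{\mathbf e}\otimes\hat{\mathbf n}$ it equals $\langle\ell(A+B\cos\theta)\rangle_\theta$. By (36) it is at least this value for our $N$. Hence

$$
\frac S{gV}\ge\overline{\langle\ell(A+B\cos\theta)\rangle_\theta-Ay-N\cdot M'}-O^*(\tau).\tag{39}
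$$

We insert (39) into (35), apply (20), and drop the two positive squares. Since $|M|\le x$, we have $|N-\frac12M|^2\le(B-\frac12x)^2$. Therefore

$$
\frac{\omega-\omega_0}g+\tfrac34L^2+\nu L\ \ge\ \overline{\mathcal F(x)}-O^*(\tau)\ \ge\ w(\nu)-O^*(\tau).
$$

This matches the upper bound and proves (i).

***Density and condensate.*** The finite-volume grand potential is concave in $\mu$, so its derivative $-n$ lies between the left and right difference quotients. Take a step $g^{\alpha/2}$ in $\nu$. Each branch of $w$ is smooth up to $\nu_c$, so (9) and (12) give (10). This completes (ii). By (15), we may also write $n=L+x-\ln R+o(1)$, where $x$ and $R$ again refer to the optimizer of (8).

For (iii), we replace each single-particle energy $\epsilon$ by $g\,e_t(\epsilon/g)$, where $e_t(e)=e+t\{u(0)-u(e)\}$. For small fixed $|t|$ we have $e/2\le e_t\le2e$, so all the order-of-magnitude estimates in the lower bound remain valid. Define

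$$
\ell_t(\Delta)=\lim_{K\to\infty}\Big\{\int_0^Kde\,\ln\frac{e_t+\Delta}e-\big(\Delta+t\,u(0)\big)\ln K\Big\}.
$$

This function is concave, reduces to $\ell$ at $t=0$, and satisfies $|\ell_t'(\Delta)|\le c(1+|\ln\Delta|)$.

The precise dispersion entered the lower bound in three places. The density $n_>$ changes by a negligible amount $O^*(\tau)$. The constant $\omega_0$ changes by $g\{\ell_t(0)+t\,u(0)L+o(1)\}$. In (38), $\ell$ is replaced by $\ell_t-\ell_t(0)$, with a negligible extra error $O((1+\Delta)^2g/E)$ inside the braces. Subtracting (9) from the resulting bound, we find

$$
\omega_t-\omega\ge g\{t\,u(0)L+w_t-w-o(1)\},\tag{40}
$$

where $\omega_t$ is the perturbed grand potential and $w_t$ is (8) with $\ell_t$ in place of $\ell$.

The derivative $\partial_t\ell_t$ is jointly continuous and grows at most logarithmically in $\Delta$. The optimizer at $t=0$ is unique for $\nu\neq\nu_c$, so the envelope theorem gives

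$$
\frac{dw_t}{dt}\Big|_{t=0}=-u(0)\ln R-\int_0^\infty de\,u(e)\Big\langle\frac1{e+\Delta(\theta)}\Big\rangle_\theta.
$$

On the other hand, using $\Gamma$ as a trial state gives

$$
\omega_t-\omega\le tg\Big\{u(0)\,n-\frac1V\sum_{\mathbf p}u(\epsilon_-/g)\,n_{\mathbf p}\Big\}.
$$

We compare this with (40), insert $n=L+x-\ln R+o(1)$, and let $g\to0$ and then $t\to0$ from both sides. Since $\langle(e+\Delta)^{-1}\rangle_\theta=\{(e+A)^2-B^2\}^{-1/2}$, the result is (11). ∎

***Transition temperature.*** We now restore units. By (13) and (17), the two phases coexist when

$$
A_n+\tfrac13A_n^2=A-\tfrac23A^2+\tfrac12s^2\tag{41}
$$

holds together with (18). With $R$, $x$ and $A=R(1+s^2)$ given by (16), Eq. (41) is a quadratic for $A_n(s)$. The left side of (18) minus its right side is then $-0.012$ at $s=0.397$ and $+0.013$ at $s=0.398$. The unique root has

$$
s\simeq0.3975,\qquad x\simeq2.14,\qquad A\simeq1.268,\qquad A_n\simeq0.254,\qquad\nu_c\simeq1.80.
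$$

Equation (10) gives the densities on the two sides of the transition. Written in the form of Eq. (1), the boundaries of the limiting two-phase region are

$$
T_c=\frac{2\pi n}{m\kappa}\,\frac1{|\ln2m\kappa g|+b+C+o(1)},\tag{42}
$$

where

$$
C=\ln\frac{4\pi}{A_n}\simeq3.90\ \ \text{(normal side)},\qquad C=\ln\frac{4\pi}R+x\simeq4.58\ \ \text{(condensed side)}.
$$

The jumps in the condensate density and the total density are

$$
n_0=x\,n_T\simeq2.14\,\frac{m\kappa T}{2\pi},\qquad\delta n=\tfrac23(A-A_n)\,n_T\simeq0.676\,\frac{m\kappa T}{2\pi}.\tag{43}
$$

At small nonzero $g$, the change $\delta n$ takes place within an interval of $\mu$ of width $2g^{\alpha/2}$ in units of $gn_T$.

The leading logarithm in Eq. (1) is therefore exact, but the constant and the condensate jump are not. The origin of the difference can be seen by differentiating the maximizer of (7) at $x=0$, which gives

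$$
\mathcal F''(0)=1-\frac9{4A_n+6}-\frac1{8A_n+2}.\tag{44}
$$

For $A_n\gg1$ this reduces to $1-19/(8A_n)$, precisely the analytic coefficient found in Ref. [6]. At the transition, however, $A_n\simeq0.25$, so the response of the thermal cloud must be resummed. In addition, $gn_0$ is about eight times the normal gap, and the expansion in $n_0$ cannot be stopped at third order.

Our bounds do not decide between plane waves and stripes, since $\hat{\mathbf n}$ drops out of (39). That choice depends on terms smaller than those retained in (9), such as the ones studied in Ref. [5]. The theorem also holds $T/\epsilon_\kappa$ fixed, so it does not cover the dilute limit at fixed $g$ considered in Ref. [7].

***Experimental feasibility.*** For the $^{87}$Rb parameters used in Ref. [6], $2m\kappa g\approx0.69$ and $b$ is negligible. Our error bounds are not quantitative at this coupling, so the following numbers are extrapolations of the limiting formulas.

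On cooling at fixed density, the gas enters the two-phase region at about $0.88$ of the temperature in Eq. (1) and leaves it at about $0.76$. The condensed phase appears with a condensate fraction near $0.43$, compared with the earlier estimate of about $0.1$, and it is about $16\%$ denser than the normal phase. In a shallow trap this difference should appear as a step in the density profile. Its limiting height, $0.676\,m\kappa T/2\pi$, does not depend on the interaction strength, so it can be tested without knowing the scattering length.

---

[1] Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011).

[2] T. D. Stanescu, B. Anderson, and V. Galitski, Phys. Rev. A **78**, 023616 (2008).

[3] C. Wang, C. Gao, C.-M. Jian, and H. Zhai, Phys. Rev. Lett. **105**, 160403 (2010).

[4] T. Ozawa and G. Baym, Phys. Rev. Lett. **109**, 025301 (2012).

[5] R. Barnett, S. Powell, T. Graß, M. Lewenstein, and S. Das Sarma, Phys. Rev. A **85**, 023615 (2012).

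[6] T. Ozawa and G. Baym, Phys. Rev. Lett. **110**, 085304 (2013); arXiv:1207.5263.

[7] S. Gopalakrishnan, A. Lamacraft, and P. M. Goldbart, Phys. Rev. A **84**, 061604(R) (2011).

[8] R. Liao and O. Fialko, arXiv:1401.0575.

[9] P. Jakubczyk and M. Napiórkowski, arXiv:2410.06318.

[10] E. Kawasaki and M. Holzmann, arXiv:1701.05002.

[11] S. A. Brazovskii, Sov. Phys. JETP **41**, 85 (1975); P. C. Hohenberg and J. B. Swift, Phys. Rev. E **52**, 1828 (1995).

[12] M. Holzmann and G. Baym, Phys. Rev. Lett. **90**, 040402 (2003).

[13] M. van den Berg, J. T. Lewis, and J. V. Pulé, Commun. Math. Phys. **118**, 61 (1988).

[14] R. Seiringer, Commun. Math. Phys. **279**, 595 (2008).

[15] For this Berezin-Lieb inequality for relative entropy and its use for Bose gases, see M. Lewin, P. T. Nam, and N. Rougerie, J. Éc. polytech. Math. **2**, 65 (2015).

[16] M. Talagrand, Geom. Funct. Anal. **6**, 587 (1996).

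[17] R. Eldan, Probab. Theory Relat. Fields **176**, 737 (2020); A. El Alaoui and A. Montanari, IEEE Trans. Inf. Theory **68**, 7423 (2022).

[18] R. Shankar, Rev. Mod. Phys. **66**, 129 (1994); C. Fefferman, Israel J. Math. **15**, 44 (1973); A. Córdoba, Amer. J. Math. **99**, 1 (1977).

[19] S. Golden, Phys. Rev. **137**, B1127 (1965); C. J. Thompson, J. Math. Phys. **6**, 1812 (1965).
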